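\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Exponents of Jacobians of typical double covers in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of $2$. We prove that the class group of almost every hyperelliptic curve of genus $g$ over $\F_q$ has exponent at least $g^{2-o(1)}$. The same bound holds for the relative class groups of almost all double covers of any fixed curve, and for the regulators of almost all real quadratic function fields. The earlier bounds are at most linear in $g$, and no superlinear bound on the exponent holds for all hyperelliptic curves.
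\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve of genus $g$ over a finite field $\F_q$. The class group $\Pic^0X$ of its function field is the group of rational points of its Jacobian. If $X$ is hyperelliptic, this group has roughly $q^g$ elements. Heuristics of Cohen--Lenstra type \cite{FW} suggest that it is usually close to cyclic, so that its \emph{exponent} should be exponentially large in $g$.

The proven bounds are far smaller. Madan and Madden \cite{MM} showed that the exponent grows with the genus, and Stichtenoth \cite{Sti79} obtained a lower bound of order $g^{1/3}/\log g$ for all curves. Kadets and Keliher raised this to $g^{1/2}/\log g$ and gave the first bounds for relative class groups. For double covers their results read as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{KK}}]\label{thm:KK}
Let $\phi\colon X\to C$ be a separable double cover over $\F_q$, where $X$ has genus $g\geqslant2$, and let $e$ be the exponent of $\Pic^0X/\phi^*\Pic^0C$. Then
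\[
e\geqslant\frac{g}{4\lceil\log_q(7g+1)\rceil}\quad\text{if }C=\PP^1,
\qquad\qquad
e\geqslant\frac{g^{1/2}}{8\lceil\log_q(19g)\rceil}\quad\text{otherwise}.
\]
\end{theorem}

Bounds of this kind come from two facts. The Riemann hypothesis supplies points of low degree, and a small exponent turns these points into rational functions of low degree. Since every curve has many functions of degree $2g$, the argument cannot give more than a multiple of $g$.

The same threshold is familiar for quadratic number fields of discriminant $\Delta$, where $\log|\Delta|$ plays the role of $g$. In the imaginary case, Boyd--Kisilevsky \cite{BK} and Weinberger \cite{Wei} derived $e\gg\log|\Delta|/\log\log|\Delta|$ from the generalized Riemann hypothesis, and Pappalardi \cite{Pap} proved a bound of this order unconditionally for almost all $\Delta$. In the real case, the bounds of Hooley \cite{Hoo} and Fouvry--Jouve \cite{FJ} for almost all regulators are constant multiples of $\log\Delta$.

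For individual curves the threshold is real. If $q$ is even and $Q$ is a power of $q$, the curve $y^2+y=x^{Q+1}$ has genus $Q/2$ and is a quotient of the Hermitian curve. It is therefore maximal over $\F_{Q^2}$, and its class group over $\F_q$ is killed by $Q+1=2g+1$. Our first result shows that a typical curve passes the threshold by almost a full power of $g$.

\begin{theorem}\label{thm:exponent}
Let $q$ be even. For all large $g$ and all $m\geqslant1$, the proportion of hyperelliptic curves $X/\F_q$ of genus $g$ for which $\Pic^0X$ has exponent at most $m$ is
\[O_q\!\left(\frac{m(\log g)^3}{g^2}\right).\]
In particular, as $g\to\infty$, the exponent exceeds $g^2/(\log g)^4$ for almost all such curves.
\end{theorem}

The proof does not depend on the base being rational, so it applies to relative class groups.

\begin{theorem}[Theorem \ref{thm:relative-full}]\label{thm:relative}
Let $q$ be even and fix a curve $C/\F_q$. For all large $g$ and all $m\geqslant1$, the proportion of separable double covers $\phi\colon X\to C$ of genus $g$ for which $\Pic^0X/\phi^*\Pic^0C$ has exponent at most $m$ is $O_{q,C}\bigl(m(\log g)^3/g^2\bigr)$.
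\end{theorem}

Both theorems come from Theorem \ref{thm:mainfull}, which bounds the orders of individual divisor classes. That theorem also applies to units. A separable quadratic extension of $\F_q(x)$ is \emph{real} if the point $\infty$ splits into two points $\infty_+,\infty_-$. Its \emph{regulator} is the degree of a fundamental unit, that is, the order of $\infty_+-\infty_-$ in the class group. It is always at least $g+1$.

\begin{theorem}\label{thm:regulator}
Let $q$ be even. For all large $g$ and all $m\geqslant1$, the proportion of real quadratic extensions of $\F_q(x)$ of genus $g$ with regulator at most $m$ is $O_q\bigl(m(\log g)^2/g^2\bigr)$. In particular, almost all of them have regulator greater than $g^2/(\log g)^3$.
\end{theorem}

For curves with a single branch point the exceptional set is much smaller.

\begin{theorem}\label{thm:polynomial}
Let $q$ be even. There is a constant $c=c(q)>0$ with the following property. For all large $g$ and $1\leqslant m\leqslant cg^2/(\log g)^2$, the proportion of polynomials $f\in\F_q[x]$ of degree $2g+1$ for which the class group of $y^2+y=f(x)$ has exponent at most $m$ is at most
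\[\exp\left(-\frac{cg^2}{m\log g}\right).\]
\end{theorem}

\begin{remark}
The field $\F_q$ is fixed in these theorems and may be $\F_2$. The results fall well short of the expected exponential growth, and we prove nothing in odd characteristic. Remark \ref{rmk:limit} explains why the method stops at $g^2$.
\end{remark}

\section{Outline and a sketch of the proof}

Consider the curves $X_f\colon y^2+y=f(x)$ with $\deg f=2g+1$ and $f(0)=0$. Let $P_f,P_f'$ be the two points above $x=0$. If $P_f-P_f'$ has order $r$, there is a function $u_f$ of degree $r$ with divisor $r(P_f-P_f')$, and the Castelnuovo--Severi inequality gives $r\geqslant g+1$. This is the classical argument.

We apply it to many curves at once. Suppose that the order $r$ is the same for all $f$ in an affine $\F_2$-subspace of dimension $s$. Let $Y$ be the curve whose function field is the compositum of the corresponding fields $\F_q(X_f)$. On $Y$ almost all zeros and poles of the $u_f$ cancel, and $\prod_fu_f$ has divisor $2^sr(R-R')$ for two points $R,R'$. This product turns out to be a $2^s$-th power, so $Y$ also carries a function of degree $r$. But the genus of $Y$ has order $2^sg$. If the differences of the polynomials $f$ have degree at most $g$, the Castelnuovo--Severi inequality on $Y$ gives $r\gg2^sg$.

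Now suppose that a positive proportion of the orders are below $g^2$. Then a single value is taken on a set of density $\gg g^{-2}$, in a vector space whose dimension is proportional to $g$. Such a set contains a suitable affine subspace with $2^s\gg g/\log g$. Hence $r\gg g^2/\log g$.

For general double covers, the $2$-torsion of $\Pic^0Y$ obstructs the extraction of the root. In Section \ref{sec:gluing} we show that the obstruction vanishes when a few additional invariants are constant on the subspace. In Section \ref{sec:relative} we sum over branch divisors and deduce the theorems of the introduction.

The use of low degree points together with the Castelnuovo--Severi inequality follows \cite{KK}. That products of units from quadratic subfields can become powers in a multiquadratic field is classical; it underlies Kuroda's class number formula \cite{Kur}. Relations along cubes of quadratic twists, arranged by the pigeonhole principle, are central to Smith's work on $2^\infty$-class groups \cite{Smi}. Here they are used to bound the order of a class, including its odd part.

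\section{Conventions and tools}

From now on $q$ is a power of $2$. Curves are smooth, projective and geometrically integral over $\F_q$, and double covers are separable. We fix a curve $C$ of genus $g_C$ with function field $K$. Implied constants may depend on $q$ and $C$. We write $\omega(B)$ for the number of closed points in the support of a divisor $B$. By the Riemann--Roch theorem, the number $A_n$ of effective divisors of degree $n$ on $C$ satisfies $A_n\sim\kappa q^n$ for some $\kappa>0$.

Let $H$ be the group of continuous characters $\chi\colon\Gal(K^{\mathrm{sep}}/K)\to\{\pm1\}$. We regard it as an $\F_2$-vector space and write its group law additively. Artin--Schreier theory identifies $H$ with $K/\wp(K)$, where $\wp(a)=a^2+a$. The \emph{constant character} is the one belonging to the extension $K\F_{q^2}$.

At a point $P$ where $\chi$ is ramified, the least pole order of a representative of $\chi$ is an odd number $2b_P-1$, and the conductor exponent is $2b_P$. So the conductor of $\chi$ is $2B_\chi$, where $B_\chi=\sum b_PP$. If $B_\chi\neq0$, then $\chi$ defines a double cover $X_\chi\to C$.

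We count double covers up to isomorphism over $C$, which means that we count characters. Each isomorphism class of hyperelliptic curves of genus at least $2$ arises from between $1$ and $\#\mathrm{PGL}_2(\F_q)$ characters of $\F_q(x)$. Thus Theorem \ref{thm:exponent} has the same meaning for either way of counting.

\subsection{Classical formulas}

\begin{theorem}[Castelnuovo--Severi inequality; see {\cite[Theorem 3.11.3]{StiBook}}]\label{thm:CS}
Let $Y\to Y_0$ be a double cover of curves, and let $w\in\F_q(Y)$ be a function that does not lie in $\F_q(Y_0)$. Then
\[\deg w\geqslant g_Y-2g_{Y_0}+1.\]
\end{theorem}

\begin{theorem}[Riemann--Hurwitz and conductor-discriminant formulas]\label{thm:RH}
Let $U\subset H$ be a finite subspace that does not contain the constant character. Let $Y\to C$ be the corresponding abelian covering of degree $\#U$. Then
\[g_Y-1=\#U\cdot(g_C-1)+\sum_{\chi\in U}\deg B_\chi.\]
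In particular, $X_\chi$ has genus $2g_C-1+\deg B_\chi$.
\end{theorem}

\begin{theorem}[Weil bound; see {\cite[Corollary 5.2.10]{StiBook}}]\label{thm:Weil}
A curve of genus $g$ has at least $\bigl(q^d-(7g+2)q^{d/2}\bigr)/d$ closed points of degree $d$.
\end{theorem}

\subsection{Counting double covers}

For an effective divisor $B$ on $C$, let $H(B)$ be the subspace of all $\chi\in H$ with $B_\chi\leqslant B$. The following counts are standard.

\begin{lemma}\label{lem:count}
If $\deg B>2g_C-2$, then $\#H(B)=2q^{\deg B}$. For large $n$, the number of characters with $\deg B_\chi=n$ is $\gg q^{2n}$. When $C=\PP^1$, the same lower bound holds for the characters that are in addition split at $\infty$.
\end{lemma}

\begin{proof}
Write $B=\sum b_PP$. Every function in the Riemann--Roch space $L(2B)$ represents a character in $H(B)$. Conversely, let $f$ represent such a character. There are elements $a_P\in K$, almost all zero, with $\ord_P(f+\wp(a_P))\geqslant-2b_P$ for every $P$. Since $H^1(C,\mathcal O(B))=0$, there is $a\in K$ with $\ord_P(a-a_P)\geqslant-b_P$ for every $P$. Then $f+\wp(a)\in L(2B)$. Moreover, a function $a$ satisfies $\wp(a)\in L(2B)$ if and only if $a\in L(B)$. Hence $H(B)\cong L(2B)/\wp(L(B))$. The kernel of $\wp$ has two elements, so the first claim follows from Riemann--Roch.

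Let $N_n$ be the number of characters with $\deg B_\chi=n$, and put $T_n=\sum_{\deg B=n}\#H(B)$. Then $T_n\sim2\kappa q^{2n}$. Write $1/Z_C(z)=\sum\mu_jz^j$, where $Z_C$ is the zeta function, so that $|\mu_j|\leqslant A_j\ll q^j$. M\"obius inversion gives $N_n=\sum_{j\leqslant n}\mu_jT_{n-j}$. Therefore
\[N_n/q^{2n}\longrightarrow2\kappa/Z_C(q^{-2})>0.\]
For $C=\PP^1$, the same computation with divisors on the affine line counts the characters unramified at $\infty$. Adding the constant character exchanges the split and inert ones, so half of them are split.
\end{proof}

\subsection{Cubes}

A \emph{cube} of dimension $s$ in an $\F_2$-vector space is a coset of an $s$-dimensional subspace $V$. We call $V$ the \emph{direction} of the cube. The next statement is a form of Szemer\'edi's cube lemma \cite{Sze}; see also \cite{BQ}.

\begin{lemma}\label{lem:cube}
Let $W$ be an $\F_2$-vector space with $N$ elements. If $S\subset W$ contains no cube of dimension $s$, then $\#S<2N^{1-1/2^s}$.
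\end{lemma}

\begin{proof}
Put $\eta=N^{-1/2^s}$ and suppose that $\#S\geqslant2\eta N$. Then $\eta\leqslant1/2$. For $0\leqslant j\leqslant s$ we construct a subspace $V_j$ of dimension $j$ such that the set $S_j=\{x:x+V_j\subset S\}$ has at least $2\eta^{2^j}N$ elements. The case $j=s$ then gives a cube in $S$.

Take $V_0=0$. Suppose that $V_j$ has been constructed, with $j<s$. Then $\#S_j\geqslant2\eta^{2^j-2^s}\geqslant2\cdot2^{2^j}\geqslant2^{j+1}$. Since $S_j$ is a union of cosets of $V_j$,
\[\sum_{v\notin V_j}\#\bigl(S_j\cap(S_j+v)\bigr)=\#S_j\,(\#S_j-2^j)\geqslant\tfrac12(\#S_j)^2.\]
Some $v\notin V_j$ thus contributes at least $(\#S_j)^2/(2N)\geqslant2\eta^{2^{j+1}}N$. Let $V_{j+1}$ be spanned by $V_j$ and $v$.
\end{proof}

\section{Torsion divisors on cubes of double covers}\label{sec:gluing}

To compare divisors on different covers, we choose for each closed point $P$ of $C$ a place $\mathfrak P$ of $K^{\mathrm{sep}}$ above it. If $P$ splits in $X_\chi$, let $P_\chi$ be the point of $X_\chi$ below $\mathfrak P$, and let $P'_\chi$ be the other point above $P$.

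\begin{definition}
Let $D=\sum n_PP$ be a nonzero divisor on $C$. Its \emph{size} is $\|D\|=\sum|n_P|\deg P$. If every point in the support of $D$ splits in $X_\chi$, we put
\[D_\chi=\sum n_P(P_\chi-P'_\chi).\]
For a nonzero effective divisor $B$ and an integer $r\geqslant1$, let $T(B,D,r)$ be the set of characters $\chi$ with $B_\chi=B$ such that $D_\chi$ is defined and $rD_\chi$ is principal.
\end{definition}

We first give a test for being a $2^s$-th power in a large multiquadratic extension. The number of functionals in the test is small, although the degree of the extension is exponential in $\deg B$.

\begin{lemma}\label{lem:power}
Let $B$ be an effective divisor on $C$. Let $M/K$ be the finite abelian extension with character group $H(B)$, and put $\Gamma=\Gal(M/K)$ and $a=\omega(B)+g_C$. There is a homomorphism $\lambda\colon M^\times\to\Z^a$, trivial on constants, with the following property. If $s\geqslant0$ and $u\in M^\times$ satisfy
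\[\divi u\equiv0\pmod{2^s}\qquad\text{and}\qquad\lambda(\tau u)\equiv0\pmod{2^s}\quad\text{for all }\tau\in\Gamma,\]
then $u$ is a $2^s$-th power in $M$.
\end{lemma}

\begin{proof}
Let $Z\subset M^\times/M^{\times2}$ be the group of classes of functions whose divisor is even. We claim that $\dim Z^\Gamma\leqslant a$.

In characteristic $2$ the sequence
\[1\longrightarrow M^\times\xrightarrow{\ u\mapsto u^2\ }M^\times\longrightarrow M^\times/M^{\times2}\longrightarrow1\]
is exact. By Hilbert's Theorem 90, every $\Gamma$-invariant class is therefore represented by some $h\in K^\times$. If the class lies in $Z$, then $h$ has even order at every point outside $B$, because $M/K$ is unramified there. Consider the subgroup of $K^\times/K^{\times2}$ formed by all such $h$. The orders at the points of $B$ map it to $\F_2^{\omega(B)}$. All constants are squares, so $h\mapsto\frac12\divi h$ identifies the kernel with $(\Pic^0C)[2]$. In characteristic $2$ this group has dimension at most $g_C$. The claim follows.

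Choose a linear map $\bar\lambda\colon M^\times/M^{\times2}\to\F_2^a$ that is injective on $Z^\Gamma$. The quotient of $M^\times$ by the constants embeds in the group of divisors, so it is free abelian. Hence $\bar\lambda$ lifts to a homomorphism $\lambda\colon M^\times\to\Z^a$ that is trivial on constants.

The group
\[Z_0=\{z\in Z:\bar\lambda(\tau z)=0\text{ for all }\tau\in\Gamma\}\]
is an $\F_2[\Gamma]$-module without nonzero invariants. As $\Gamma$ is a $2$-group, $Z_0=0$. Now let $u$ be as in the statement, with $s\geqslant1$. Its class lies in $Z_0$, so $u=u_1^2$ for some $u_1\in M^\times$. The function $u_1$ satisfies the hypotheses with $s-1$ in place of $s$, and we conclude by induction.
\end{proof}

We can now prove the main geometric statement.

\begin{theorem}\label{thm:gluing}
Let $s\geqslant0$. The set $T(B,D,r)$ can be partitioned into at most $2^{s(\omega(B)+g_C)}$ parts with the following property. If one part contains a cube of dimension $s$ whose direction $V$ does not contain the constant character, then
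\begin{equation}\label{eq:gluing}
r\|D\|\geqslant\sum_{v\in V}(\deg B-\deg B_v).
\end{equation}
\end{theorem}

\begin{proof}
Let $M,\Gamma,a,\lambda$ be as in Lemma \ref{lem:power}. For each $\chi\in T(B,D,r)$ choose a function $u_\chi\in\F_q(X_\chi)\subset M$ with divisor $rD_\chi$ on $X_\chi$. We partition $T(B,D,r)$ according to the value of $\lambda(u_\chi)$ in $(\Z/2^s)^a$.

Let $\cA$ be a cube as in the statement, and let $c$ be the common value of $\lambda(u_\chi)$ modulo $2^s$ for $\chi\in\cA$. All characters in $\cA$ are ramified. Hence $U=V\cup\cA$ is a subspace of dimension $s+1$ that does not contain the constant character. Let $Y$ and $Y_0$ be the coverings of $C$ belonging to $U$ and $V$, and let $G$ be the Galois group of $Y\to C$. The involution $\sigma$ of the double cover $Y\to Y_0$ is the element of $G$ on which the characters in $V$ take the value $1$ and those in $\cA$ take the value $-1$. For $\tau\in G$, orthogonality of characters gives
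\begin{equation}\label{eq:orth}
\sum_{\chi\in\cA}\chi(\tau)=
\begin{cases}
2^s&\text{if }\tau=1,\\
-2^s&\text{if }\tau=\sigma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Put $u=\prod_{\chi\in\cA}u_\chi\in\F_q(Y)$.

\medskip
\noindent\textbf{Step 1: The divisor of $u$.}

A point $P$ in the support of $D=\sum n_PP$ splits in $X_\chi$ for every $\chi\in\cA$. Since $\cA$ spans $U$, it splits completely in $Y$. Let $P_Y$ be the point of $Y$ below $\mathfrak P$; it has the same degree as $P$. The point $\tau P_Y$ lies above $P_\chi$ if $\chi(\tau)=1$, and above $P'_\chi$ otherwise. So $P_\chi-P'_\chi$ pulls back to $\sum_{\tau\in G}\chi(\tau)\,\tau P_Y$. By \eqref{eq:orth}, the divisor of $u$ on $Y$ is
\begin{equation}\label{eq:divu}
\divi u=2^sr\sum_Pn_P(P_Y-\sigma P_Y).
\end{equation}

\medskip
\noindent\textbf{Step 2: Extracting a root.}

The involution of $X_\chi$ sends $D_\chi$ to $-D_\chi$. Thus, for $\tau\in\Gamma$, the function $\tau u_\chi$ is a constant multiple of $u_\chi^{\chi(\tau)}$. Using \eqref{eq:orth} again, we obtain
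\[\lambda(\tau u)=\sum_{\chi\in\cA}\chi(\tau)\lambda(u_\chi)\equiv c\sum_{\chi\in\cA}\chi(\tau)\equiv0\pmod{2^s}.\]
By \eqref{eq:divu}, the divisor of $u$ in $M$ is also divisible by $2^s$. Lemma \ref{lem:power} gives $u=w^{2^s}$ with $w\in M$. The element $w$ is both separable and purely inseparable over $\F_q(Y)$, so $w\in\F_q(Y)$.

\medskip
\noindent\textbf{Step 3: Comparison with the genus.}

The divisor of $w$ is $r\sum n_P(P_Y-\sigma P_Y)$, so $\deg w=r\|D\|$. This divisor is not $\sigma$-invariant, and hence $w\notin\F_q(Y_0)$. Theorems \ref{thm:CS} and \ref{thm:RH} give
\[r\|D\|\geqslant(g_Y-1)-2(g_{Y_0}-1)=\sum_{\chi\in\cA}\deg B_\chi-\sum_{v\in V}\deg B_v.\]
This is \eqref{eq:gluing}, because $B_\chi=B$ for all $\chi\in\cA$.
\end{proof}

For $s=0$ the theorem is the classical bound:
\begin{equation}\label{eq:classical}
T(B,D,r)=\emptyset\qquad\text{if }r\|D\|<\deg B.
\end{equation}
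For larger $s$ it shows that $T(B,D,r)$ remains sparse well beyond this range.

\begin{theorem}\label{thm:sparse}
Let $B'\leqslant B$ be effective divisors of degrees $n'<n$, with $n'>2g_C-2$. If $s\geqslant0$ and $r\|D\|<2^s(n-n')$, then
\[\#T(B,D,r)\leqslant4\cdot2^{s(\omega(B)+g_C)}\,q^{\,n-n'/2^s}.\]
\end{theorem}

\begin{proof}
Let $W$ be a hyperplane of $H(B')$ that does not contain the constant character. By Lemma \ref{lem:count}, $\#W=q^{n'}$ and $\#H(B)=2q^n$. If $V\subset W$ has dimension $s$, the right side of \eqref{eq:gluing} is at least $2^s(n-n')$. So no part of the partition in Theorem \ref{thm:gluing} contains a cube of dimension $s$ with direction in $W$. Applying Lemma \ref{lem:cube} in each coset of $W$, we see that every part has at most $2q^{-n'/2^s}\cdot2q^n$ elements.
\end{proof}

\begin{remark}
Inequality \eqref{eq:gluing} can be sharp up to a factor of $2$ for arbitrarily large $s$. Take $C=\PP^1$ and $B=2\infty$, and let $D$ be the point $x=0$. Here $Z^\Gamma=0$, so we may take $\lambda=0$ and use a single part. Let $q$ be an odd power of $2$, and let $b\in\F_q$ have absolute trace $0$. The substitution $x\mapsto x+1$ changes the absolute trace of $x^3+bx$, so the curve $y^2+y=x^3+bx$ has $q+1$ rational points. These $q/2$ curves form a cube in $T(B,D,q+1)$, and \eqref{eq:gluing} reads $q+1\geqslant q/2+1$.
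\end{remark}

\section{Exponents of relative class groups and regulators}\label{sec:relative}

Let $X\to C$ be a ramified double cover with involution $\iota$, and let $k,m\geqslant1$. We call the cover \emph{$(k,m)$-exceptional} if there is a nonzero divisor $E$ on $X$ such that
\begin{enumerate}[label=(\alph*)]
\item $\iota E=-E$;
\item the positive part of $E$ has degree at most $k$;
\item the class of $E$ in $\Pic^0X$ has order at most $m$.
\end{enumerate}

A divisor satisfying (a) is supported above split points. So if $X=X_\chi$, then $E=D_\chi$ for some $D$ with $\|D\|\leqslant k$, and $\chi\in T(B_\chi,D,r)$ for some $r\leqslant m$. Writing $D$ as a difference of effective divisors, we see that there are $O(mq^{2k})$ possible pairs $(D,r)$. For $B'\leqslant B$ as in Theorem \ref{thm:sparse}, we conclude that
\begin{equation}\label{eq:fixedB}
\#\{\chi:B_\chi=B,\ X_\chi\text{ is $(k,m)$-exceptional}\}\ll m\,q^{2k}\,2^{s(\omega(B)+g_C)}\,q^{\,n-n'/2^s}
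\end{equation}
whenever $km<2^s(n-n')$. The next lemma shows that most $B$ admit a useful choice of $B'$.

\begin{lemma}\label{lem:divisors}
Let $t$ be an integer with $1\leqslant t\leqslant n/3$. All but $O(tq^n/n)$ effective divisors $B$ of degree $n$ on $C$ have the following two properties:
\begin{enumerate}
\item $2^{\omega(B)}\leqslant n^2$;
\item there is an effective divisor $B'\leqslant B$ with $n/2\leqslant\deg B'\leqslant n-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at least $2^{\omega(B)}$ effective divisors below $B$. Hence
\[\sum_{\deg B=n}2^{\omega(B)}\leqslant\sum_{j=0}^nA_jA_{n-j}\ll nq^n,\]
and the first property fails for $O(q^n/n)$ divisors.

The curve $C$ has $O(q^d/d)$ closed points of degree $d$. So the number of $B$ that contain a point of degree greater than $n-t$ is
\[\ll\sum_{0\leqslant j<t}A_j\frac{q^{n-j}}{n-j}\ll\frac{tq^n}{n}.\]
Suppose that $B$ contains no such point. If it contains a point of degree at least $t$, let $B_1$ be that point. Otherwise form $B_1$ by taking points of $B$ one at a time, counted with multiplicity, until the degree first reaches $t$; then $\deg B_1<2t\leqslant n-t$. In both cases $t\leqslant\deg B_1\leqslant n-t$. Take for $B'$ whichever of $B_1$ and $B-B_1$ has the larger degree.
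\end{proof}

\begin{theorem}\label{thm:mainfull}
For all large $g$ and all $k,m\geqslant1$, the proportion of double covers of $C$ of genus $g$ that are $(k,m)$-exceptional is
\[O\!\left(\frac{km\bigl(k+(\log g)^2\bigr)}{g^2}\right).\]
\end{theorem}

\begin{proof}
The covers of genus $g$ are the $X_\chi$ with $\deg B_\chi=n$, where $n=g-2g_C+1$. Put
\[\Lambda=c_1\bigl(k+(\log n)^2\bigr),\]
where the constant $c_1\geqslant1$ depends only on $q$ and $C$ and is chosen below. We show that the proportion is $O(km\Lambda/n^2)$.

If $km<n$, no cover is exceptional, by \eqref{eq:classical}. If $km\Lambda>n^2/12$, the bound is trivial. So assume that
\[km\geqslant n\qquad\text{and}\qquad km\Lambda\leqslant n^2/12.\]
Then $1\leqslant\Lambda\leqslant n$, and there is an integer $s\geqslant0$ with $n/(2\Lambda)<2^s\leqslant n/\Lambda$. Put $t=\lfloor km/2^s\rfloor+1$. Since $km/2^s\geqslant1$, we have
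\[t\leqslant\frac{2km}{2^s}\leqslant\frac{4km\Lambda}{n}\leqslant\frac n3.\]

Let $B$ have both properties in Lemma \ref{lem:divisors}, and put $n'=\deg B'$. Then $km<2^st\leqslant2^s(n-n')$. Also $n'\geqslant n/2>2g_C-2$, because $g$ is large. Thus \eqref{eq:fixedB} applies. We have $m\leqslant n^2$, $s\leqslant\log_2n$, $2^{\omega(B)}\leqslant n^2$ and $n'/2^s\geqslant\Lambda/2$. So the number of exceptional covers with $B_\chi=B$ is
\[\ll n^{2+g_C+2\log_2n}\,q^{2k}\,q^{\,n-\Lambda/2}.\]
We fix $c_1$ large enough that this is $O(q^n/n)$. These divisors $B$ then contribute $O(q^{2n}/n)$ exceptional covers in total.

There remain $O(tq^n/n)$ divisors $B$, and each belongs to at most $2q^n$ covers. Altogether there are $O(tq^{2n}/n)$ exceptional covers. By Lemma \ref{lem:count}, their proportion is $O(t/n)=O(km\Lambda/n^2)$.
\end{proof}

We now prove Theorem \ref{thm:relative}. As in \cite[Theorem 4.3]{KK}, the argument yields many classes of large order.

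\begin{theorem}\label{thm:relative-full}
Let $g$ be large, let $m\geqslant1$, and let $d$ be an odd integer with $q^{d/2}\geqslant20g$. Apart from a proportion
\[O\!\left(\frac{md\bigl(d+(\log g)^2\bigr)}{g^2}\right)\]
of the double covers $\phi\colon X\to C$ of genus $g$, the group $\Pic^0X/\phi^*\Pic^0C$ contains at least $q^d/(2d)$ elements whose pairwise differences have order greater than $m$. In particular, its exponent is greater than $m$ apart from a proportion $O\bigl(m(\log g)^3/g^2\bigr)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mainfull}, it suffices to find such elements when $X$ is not $(2d,m)$-exceptional.

A point of $X$ above an inert point of $C$ has even degree. So a point of degree $d$ that is fixed by $\iota$ is ramified, and there are at most $(g+1)/d$ of these. By Theorem \ref{thm:Weil}, the number $N$ of points of degree $d$ not fixed by $\iota$ satisfies
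\[dN\geqslant q^d-(7g+2)q^{d/2}-(g+1)\geqslant q^d-10gq^{d/2}\geqslant q^d/2.\]
Call these points $P_1,\dots,P_N$.

Suppose that $i\neq j$ and that $P_i-P_j$ has order $r\leqslant m$ in the relative class group. The involution $\iota$ acts trivially on $\phi^*\Pic^0C$. Hence $rE$ is principal, where
\[E=P_i-P_j-\iota P_i+\iota P_j.\]
The point $P_i$ differs from both $P_j$ and $\iota P_i$, so $E\neq0$. Moreover $\iota E=-E$, and the positive part of $E$ has degree at most $2d$. Thus $X$ is $(2d,m)$-exceptional, contrary to assumption. The classes of $P_i-P_1$ for $1\leqslant i\leqslant N$ therefore have the required property.

For the last claim take the least admissible $d$. Then $d\ll\log g$ and $q^d/(2d)\geqslant2$.
\end{proof}

Theorem \ref{thm:exponent} is the case $C=\PP^1$.

\begin{proof}[Proof of Theorem \ref{thm:regulator}]
If a real quadratic extension has regulator at most $m$, the divisor $\infty_+-\infty_-$ shows that it is $(1,m)$-exceptional. By Theorem \ref{thm:mainfull} and Lemma \ref{lem:count}, there are $O\bigl(q^{2g}m(\log g)^2/g^2\bigr)$ such extensions of genus $g$. By Lemma \ref{lem:count} again, the number of all real quadratic extensions of genus $g$ is $\gg q^{2g}$.
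\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polynomial}]
Take $C=\PP^1$, $n=g+1$ and $B=n\infty$. The polynomials of degree $2g+1$ represent the $2(q-1)q^{n-1}$ characters with $B_\chi=B$, each equally often. Let $d$ be the least odd integer with $q^{d/2}\geqslant20g$, and put $k=2d$. The proof of Theorem \ref{thm:relative-full} shows that a curve with exponent at most $m$ is $(k,m)$-exceptional.

By \eqref{eq:classical} we may assume that $km\geqslant n$. Put $B'=\lfloor n/2\rfloor\infty$, and choose $s$ with $2km/n<2^s\leqslant4km/n$. Then \eqref{eq:fixedB} applies, and it bounds the proportion of exceptional curves by
\[O\!\left(m\,q^{2k}\,2^s\,q^{-\lfloor n/2\rfloor/2^s}\right)\leqslant g^{c_2}\exp\left(-\frac{c_3g^2}{m\log g}\right)\]
for $m\leqslant g^2$, with positive constants $c_2,c_3$ depending only on $q$. If $m\leqslant cg^2/(\log g)^2$, then $g^{c_2}\leqslant\exp\bigl(cc_2g^2/(m\log g)\bigr)$. It remains to take $c=\min\bigl(1,c_3/(1+c_2)\bigr)$.
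\end{proof}

\begin{remark}\label{rmk:limit}
The power $g^2$ reflects the size of the cubes supplied by Lemma \ref{lem:cube}. A space with $2q^n$ elements has at most $(2q^n)^{s+1}$ cubes of dimension $s$. If its elements are divided at random into $n$ parts, a given cube lies in one part with probability $n^{1-2^s}$. So there are partitions in which no part contains a cube with more than $O(n)$ elements. To go further by this method, one would need to know how the order of $D_\chi$ varies with $\chi$.
\end{remark}

This leaves the following question.

\begin{question}
Fix $q$ and $A>0$. Does the class group of almost every hyperelliptic curve of genus $g$ over $\F_q$ have exponent greater than $g^A$?
\end{question}

Theorem \ref{thm:exponent} gives a positive answer when $q$ is even and $A<2$.

\end{document}
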